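\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\pt}{\partial_t}

\title[Strong solutions for the flow of liquid crystals]
{A short proof of strong solvability for the density-dependent incompressible flow of liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The density-dependent incompressible flow of nematic liquid crystals is considered in a bounded smooth domain of $\R^3$, without vacuum. One contraction argument yields a unique strong solution, locally in time for large data and globally in time for small velocity and small director gradient. The oscillation of the density need not be small. This gives a short proof of the existence theorem of Li and Wang, whose statement has to be corrected: the solution lies in their class if and only if the initial director belongs to $B^{3-2/p}_{q,p}$ and satisfies the Neumann condition. For the other data admitted by their hypotheses, it is determined which of the asserted regularity properties hold.
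\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal is a fluid of elongated molecules which move freely but tend to point in a common direction. For an incompressible fluid of variable density, the simplified Ericksen--Leslie model reads
\begin{subequations}\label{sys}
\begin{align}
&\pt\rho+u\cdot\nabla\rho=0,\label{sys1}\\
&\rho(\pt u+u\cdot\nabla u)-\Delta u+\nabla P=-\nabla\cdot(\nabla d\odot\nabla d),\label{sys2}\\
&\pt d+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\label{sys3}\\
&\nabla\cdot u=0.\label{sys4}
\end{align}
\end{subequations}
The unknowns are the density $\rho$, the velocity $u$, the pressure $P$ and the director $d$, which is a unit vector in the physical case. The matrix $\nabla d\odot\nabla d$ has entries $\partial_id\cdot\partial_jd$. The three physical coefficients have been set equal to one; other positive values affect only the constants below. We work in a bounded smooth domain $\Omega\subset\R^3$ with outer normal $n$, and prescribe
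\begin{equation}\label{ibc}
(\rho,u,d)|_{t=0}=(\rho_0,u_0,d_0),\qquad (u,\partial_nd)|_{\partial\Omega}=(0,0).
\end{equation}

For constant density, Lin and Liu \cite{LL} studied a Ginzburg--Landau relaxation of \eqref{sys}, and Lin, Lin and Wang \cite{LLW} constructed global weak solutions in two dimensions. Hieber, Nesensohn, Pr\"uss and Schade \cite{HNPS} developed a quasilinear $L^p$--$L^q$ theory for $2/p+3/q<1$, and Choudhury, Hussein and Tolksdorf \cite{CHT} a semilinear theory in Lipschitz domains. For variable density and constant $d$, strong solutions go back to Ladyzhenskaya and Solonnikov \cite{LS}, and the $L^p$--$L^q$ theory is due to Danchin \cite{D}. For the full system, energy methods allow vacuum but require smoother data \cite{WD,DHX,Li}. De Anna \cite{DA} treated nearly constant bounded densities in the whole space.

Li and Wang \cite[Theorem 2.1]{LW} stated the analogue of Danchin's theorem for \eqref{sys}--\eqref{ibc}; we refer throughout to the arXiv version of February 2012. Their argument quotes Danchin's estimates for the Stokes system with time-dependent density, runs an iteration in seven ranges of exponents, and reaches global existence by continuation. It also uses a gain of three derivatives for the heat equation \cite[Theorem 3.1]{LW}. That estimate is false, as was pointed out in \cite{HNPS} in connection with the earlier paper \cite{LW0}. We shall see that the existence theorem is itself false as stated.

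In this paper we give a short proof of that theorem in corrected form, for all the exponents and all the data considered in \cite{LW}. Our strategy is to linearize at the \emph{initial} density, and to iterate with
\begin{equation}\label{aux}
\rho_0\pt u-\Delta u+\nabla P=F,\qquad \pt w-\Delta w=G,
\end{equation}
where $w$ is the difference between $d$ and the linear heat flow of $d_0$. Three observations make this sufficient.
\begin{itemize}
\item If time is short, or if the velocity is small and decays exponentially, no particle travels far. As $\rho_0$ is H\"older continuous, $\rho-\rho_0$ stays uniformly small. Local and global existence thus come from the same fixed point.
\item With the coefficient $\rho_0(x)$, the Stokes operator is self-adjoint in a weighted $L^2$ space. The errors made by localizing it in $L^q$ are controlled by the same norms with a smaller Lebesgue exponent, so at most two steps lead from $L^2$ to $L^q$.
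\item If the heat equation is solved in $W^{1,q}$, then $u$ and $\nabla w$ have the same regularity, and one set of product estimates covers all exponents.
\end{itemize}

Several ingredients are borrowed. Localization with constants polynomial in the norm of the density is Danchin's method \cite{D}, and so is the measurement of differences in a lower Lebesgue space, which is also used in \cite{LW}. Time-independent densities arise in the Lagrangian approach: see Danchin and Mucha \cite{DM} for the $L^2$ estimate and Xu \cite{X} for the weighted Stokes operator. The Hilbert space estimate is de Simon's \cite{dS}, and $u$ and $\nabla d$ are treated on an equal footing in \cite{DA,CHT}. We use no result of \cite{LW} or \cite{D}, and every estimate for a differential equation that we quote has constant coefficients. The separate weak--strong uniqueness theorem of \cite{LW} is not discussed.

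Section 2 states the results and compares them with \cite{LW}. Section 3 contains the linear estimates. Local existence is proved in Section 4 and global existence in Section 5. Section 6, which is not needed for the main theorem, describes the solution near $t=0$ when $d_0$ is rough.

\section{Main Results}

Throughout, $\frac32\le p<\infty$, $3<q<\infty$ and $q\le r\le\infty$. We write $\|\cdot\|_s$ and $\|\cdot\|_{k,s}$ for the norms of $L^s(\Omega)$ and $W^{k,s}(\Omega)$, and $L^\tau_T(Y)$ for $L^\tau(0,T;Y)$. The mean of $g$ over $\Omega$ is $\bar g$, and $g^\circ=g-\bar g$. Pressures have mean zero. Let $X^s$ be the space of solenoidal $L^s$ fields tangent to $\partial\Omega$, and let $D(A_s)=X^s\cap W^{2,s}\cap W^{1,s}_0$ be the domain of the Stokes operator. Put $W^{3,s}_n=\{d\in W^{3,s}:\partial_nd=0\}$ and
\begin{gather*}
D_\tau=D_{A_q}^{1-1/\tau,\tau}=(X^q,D(A_q))_{1-1/\tau,\tau},\qquad
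\cB=(L^q,W^{3,q}_n)_{1-1/p,p},\\
\cD=(W^{1,q},W^{3,q}_n)_{1-1/p,p}=\{d\in B^{3-2/p}_{q,p}:\partial_nd=0\}.
\end{gather*}
The space $\cB$ is $B^{3-3/p}_{q,p}$ with the Neumann compatibility condition, which is void if $3-\frac3p<1+\frac1q$; see \cite[4.3.3]{Tr} for these identifications. We have $\cD\subset\cB\subset B^{3-3/p}_{q,p}\subset W^{1,q}$, and $D_p\subset D_\tau$ for $\tau\le p$. Finally, set
\[
\beta=1-\frac3q,\qquad \theta=\frac12+\frac3{2q},\qquad \sigma=\frac2{1+\theta},\qquad \sigma_1=\frac{2p}3\,\sigma .
\]
Then $1<\sigma\le\sigma_1<p$ and $\sigma\theta<1$.

\begin{Definition}
A \emph{strong solution} on $[0,T]$ is a quadruplet $(\rho,u,P,d)$ that satisfies \eqref{sys} almost everywhere, satisfies \eqref{ibc}, and has
\begin{gather*}
\rho\in L^\infty_T(W^{1,r})\cap C(\overline\Omega\times[0,T]),\qquad
u\in L^\sigma_T(D(A_q)),\qquad P\in L^\sigma_T(W^{1,q}),\\
d\in L^\infty_T(W^{1,q})\cap L^\sigma_T(W^{2,\infty}),\qquad \pt u,\ \pt d\in L^\sigma_T(L^q).
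\end{gather*}
The class $M^{p,q,r}_T$ of \cite{LW} is given by the stronger requirements
\begin{gather}
u\in C([0,T];D_p)\cap L^p_T(D(A_q)),\qquad \pt u\in L^p_T(L^q),\qquad P\in L^p_T(W^{1,q}),\label{Mu}\\
d\in C([0,T];B^{3-3/p}_{q,p})\cap L^p_T(W^{3,q}),\qquad \pt d\in L^p_T(L^q),\label{Md}
\end{gather}
with $\rho$ as above and, if $r<\infty$, $\rho\in C([0,T];W^{1,r})$. Its norm is the sum of the corresponding norms.
\end{Definition}

\begin{Theorem}\label{T1}
Let $\rho_0\in W^{1,r}$ with $\rho_0\ge\check\rho>0$, let $u_0\in D_p$ and let $d_0\in W^{1,q}$. Put $\hat\rho=\|\rho_0\|_\infty$ and $N=1+\|\rho_0\|_{1,r}$.
\begin{enumerate}
\item For some $T_0>0$, problem \eqref{sys}--\eqref{ibc} has a unique strong solution on $[0,T_0]$. It satisfies $\check\rho\le\rho\le\hat\rho$, and $\rho\in C([0,T_0];W^{1,r})$ if $r<\infty$. If $|d_0|=1$, then $|d|=1$. If $d_0\in\cD$, the solution belongs to $M^{p,q,r}_{T_0}$. If $d_0\notin\cD$, there is no solution in $M^{p,q,r}_T$ for any $T>0$.
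\item There are $\nu=\nu(p,q,r,\check\rho,\Omega)>0$ and $\delta=\delta(q)>0$ such that, if $|\bar d_0|\le1$ and
\begin{equation}\label{small}
\|u_0\|_{D_p}+\|\nabla d_0\|_q\le\nu N^{-\delta},
\end{equation}
then {\rm(1)} holds for every $T_0>0$, and $d(t)$ tends to a constant $d_\infty$ as $t\to\infty$. For all $t>0$ we have $\|\rho(t)\|_{1,r}\le C\|\rho_0\|_{1,r}$ and
\begin{equation}\label{decay}
\|(\sqrt\rho\,u)(t)\|_2+\|\nabla d(t)\|_2\le\sqrt2\,e^{-\lambda_*t}\big(\|\sqrt{\rho_0}\,u_0\|_2+\|\nabla d_0\|_2\big).
\end{equation}
Here $\lambda_*=\min\{\lambda_1/\hat\rho,\lambda_1'/2\}$, where $\lambda_1$ and $\lambda_1'$ are the first positive Dirichlet and Neumann eigenvalues of $-\Delta$. If $d_0\in\cD$, then also
\begin{equation}\label{bound}
\|(0,u,P,d-d_\infty)\|_{M^{p,q,r}_t}\le K\big(\|u_0\|_{D_p}+\|d_0^\circ\|_{\cD}\big).
\end{equation}
The constant $C$ depends only on $p,q,r,\check\rho,\Omega$, and $K$ only on these and $N$.
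\end{enumerate}
\end{Theorem}

\begin{Remark}
The statement in \cite{LW} differs from Theorem \ref{T1} in the following ways.

(a) It asserts a solution in $M^{p,q,r}_{T_0}$ for all compatible $d_0\in B^{3-3/p}_{q,p}$. This fails for every $p$ and $q$. Take $\varphi\in B^{3-3/p}_{q,p}\setminus B^{3-2/p}_{q,p}$ with compact support in $\Omega$ and, for small $\epsilon>0$,
\begin{equation}\label{example}
d_0=\big(\epsilon\varphi,\,0,\,(1-\epsilon^2\varphi^2)^{1/2}\big).
\end{equation}
Since $B^{3-3/p}_{q,p}$ is a Banach algebra, this unit field lies in $\cB$ and is as close to a constant as we please. It does not lie in $\cD$.

(b) Its smallness condition has $\|d_0\|_{B^{3-3/p}_{q,p}}$ in place of $\|\nabla d_0\|_q$. That norm cannot be small for a unit field. Our hypotheses follow from that condition, and also from its natural variant with $d_0-e$ in place of $d_0$, where $e$ is a constant unit vector.

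(c) Its last estimate bounds the norm of $(\rho,u,P,d)$ in $M^{p,q,r}_t$ uniformly in $t$. For the stationary solution $(\rho_0,0,0,e)$ this norm grows like $t^{1/p}$. So a constant must be subtracted from $d$, and the density, which is not small, must be bounded separately.

(d) Its $L^2$ inequality has the factor $e^{-x}+\sqrt{2x}$, with $x=\lambda_1t/\hat\rho$, in place of $e^{-\lambda_*t}$. This factor is at least $1$, so \eqref{decay} is stronger.
\end{Remark}

Theorem \ref{T1} gives the conclusion of \cite{LW} for exactly those data for which it can hold. The next theorem says which of the other parts of \eqref{Mu}--\eqref{Md} survive for the remaining data.

\begin{Theorem}\label{T2}
Let $d_0\in\cB$, and let $(\rho,u,P,d)$ be the solution on $[0,T]$ given by Theorem \ref{T1}.
\begin{enumerate}
\item Property \eqref{Md} holds with $W^{2,q}$ in place of $W^{3,q}$. Both \eqref{Mu} and \eqref{Md} hold on $[t_0,T]$ for every $t_0\in(0,T)$.
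\item If $\frac4p+\frac3q\le3$, in particular if $p\ge2$, then \eqref{Mu} holds on $[0,T]$. If $\frac4p+\frac3q>3$, it fails for some fields of the form \eqref{example}.
\end{enumerate}
In the global case, the norms of $d-d_\infty$ and $(u,P)$ asserted here to be finite on $[0,T]$ are at most $K(I+I^2)$, where $I=\|u_0\|_{D_p}+\|d_0^\circ\|_{\cB}$ and $K$ is as in Theorem \ref{T1}.
\end{Theorem}

\section{Maximal Regularity}

From now on $C$ depends only on $p,q,r,\check\rho,\Omega$. The notation
\[
a\lesssim b\qquad\text{means}\qquad a\le CN^\kappa b,\quad \kappa=\kappa(q).
\]
For instance, $\hat\rho\lesssim1$. Constants may also depend on auxiliary exponents $\tau,s\in(1,\infty)$, of which only finitely many, determined by $p$ and $q$, will be used. They never depend on $T$.

We quote the following classical facts, valid for $1<\tau,s<\infty$.

\smallskip
\noindent\textbf{(S)} \cite[Theorem IV.6.1]{Ga}, \cite{So,GS}. For $u\in D(A_s)$ and $P\in W^{1,s}$,
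\begin{equation}\label{stat}
\|u\|_{2,s}+\|P\|_{1,s}\le C\|-\Delta u+\nabla P\|_s .
\end{equation}
Given $f\in L^\tau(\R_+;L^s)$ and $u_0\in(X^s,D(A_s))_{1-1/\tau,\tau}$, the problem $\pt u-\Delta u+\nabla P=f$, $u(0)=u_0$, has a unique solution with $u\in L^\tau(\R_+;D(A_s))$ and $\pt u\in L^\tau(\R_+;L^s)$. These norms are bounded by a constant times the norms of the data.

\smallskip
\noindent\textbf{(H)} \cite{DHP,Se}. Let $\cL$ be $-\Delta$ with the Neumann condition, acting on $L^s$ functions of mean zero. The semigroup $e^{-t\cL}$ is analytic and exponentially decaying, and $\|y'\|+\|\cL y\|\le C\|y'+\cL y\|$ in $L^\tau(\R_+;L^s)$ when $y(0)=0$. The domains of $\cL^{1/2}$ and $\cL^{3/2}$ consist of the functions of mean zero in $W^{1,s}$ and $W^{3,s}_n$.

\smallskip
\noindent\textbf{(B)} \cite{BS}, \cite[Section III.3]{Ga}. Bogovskii's operator $\cQ$ is linear and satisfies $\nabla\cdot\cQ g=g$ when $\bar g=0$. On such functions it is bounded from $L^s$ to $W^{1,s}_0$ and from $W^{1,s}_0$ to $W^{2,s}_0$.

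\smallskip
\noindent\textbf{(M)} \cite[Theorem 6.1.6]{BL}. If $H$ is a Hilbert space and a symbol $a(\xi)$, with values in the operators on $H$, satisfies $\|a(\xi)\|\le1$ and $\|\xi a'(\xi)\|\le1$, then it is a Fourier multiplier on $L^\tau(\R;H)$. Its norm is bounded in terms of $\tau$ alone.

\smallskip
\noindent\textbf{(T)} \cite[Theorem III.4.10.2]{Am}. If $Y_1\subset Y_0$ are Banach spaces and $J$ is an interval, then $W^{1,\tau}(J;Y_0)\cap L^\tau(J;Y_1)$ embeds in the bounded continuous functions from $\overline J$ to $(Y_0,Y_1)_{1-1/\tau,\tau}$.

\smallskip
We first insert the density in (S).

\begin{Lemma}\label{L1}
Let $1<\tau<\infty$, $2\le s<\infty$ and $0<T\le\infty$. For $f\in L^\tau_T(L^s)$ and $u_0\in(X^s,D(A_s))_{1-1/\tau,\tau}$, the problem
\[
\rho_0\pt u-\Delta u+\nabla P=f,\qquad u(t)\in D(A_s),\qquad u(0)=u_0
\]
has a unique solution with
\[
Y_s:=\|\pt u\|_{L^\tau_T(L^s)}+\|u\|_{L^\tau_T(W^{2,s})}+\|P\|_{L^\tau_T(W^{1,s})}
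\lesssim\|u_0\|+\|f\|_{L^\tau_T(L^s)} ,
\]
where $\|u_0\|$ is the interpolation norm. If $u_0=0$, then also $Y_{3/2}\lesssim\|f\|_{L^\tau_T(L^{3/2})}$.
\end{Lemma}

\begin{proof}
By \eqref{stat}, only $\pt u$ has to be estimated. In Steps 1 and 2 we assume $T=\infty$, $u_0=0$ and $Y_s<\infty$.

\emph{Step 1: $s=2$.} Let $H$ be $X^2$ with the scalar product $\int\rho_0u\cdot v$, and let $\Pi$ be the orthogonal projection of $L^2(\rho_0\,dx)$ onto $H$. The form $\int\nabla u:\nabla v$ on $X^2\cap W^{1,2}_0$ defines a positive self-adjoint operator $\mathcal A$ in $H$, and $u'+\mathcal Au=\Pi(f/\rho_0)$. Extend $u$ and $f$ by zero to $t<0$. By the spectral theorem, (M) applies to $i\xi(i\xi+\mathcal A)^{-1}$. Hence $\|\sqrt{\rho_0}\,\pt u\|\le C\|f/\sqrt{\rho_0}\|$ in $L^\tau(L^2)$.

\emph{Step 2: $s>2$.} Put $s_0=2$ if $s\le6$ and $s_0=6$ otherwise, so that $W^{1,s_0}\subset L^s$. It suffices to show that
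\begin{equation}\label{step}
Y_s\lesssim\|f\|+Y_{s_0},
\end{equation}
where unmarked norms in this step are those of $L^\tau(L^s)$. By (S) and a dilation of time, there is $C_0$ such that
\begin{equation}\label{const}
c\|\pt v\|\le C_0\|c\,\pt v-\Delta v+\nabla\pi\|
\end{equation}
for every constant $c>0$ and every $(v,\pi)$ in the class of (S) with $v(0)=0$.

Morrey's inequality gives $|\rho_0(x)-\rho_0(y)|\le CN|x-y|^\beta$. So there is $\zeta\in(0,1]$, with $\zeta^{-1}\lesssim1$, such that $\rho_0$ oscillates by at most $\check\rho/(2C_0)$ on sets of diameter $\zeta$. Take a partition of unity on $\overline\Omega$ made of at most $C\zeta^{-3}$ functions $\chi$, with supports of diameter at most $\zeta$ and with $\|\chi\|_{C^2}\le C\zeta^{-2}$. Fix one $\chi$, and let $c$ be a value of $\rho_0$ on its support.

The function $\nabla\chi\cdot u=\nabla\cdot(\chi u)$ has mean zero and vanishes on $\partial\Omega$. Put $b=\cQ(\nabla\chi\cdot u)$ and $v=\chi u-b$. Then $v(t)\in D(A_s)$, $v(0)=0$, and
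\begin{gather*}
c\,\pt v-\Delta v+\nabla(\chi P)=\chi f+(c-\rho_0)\chi\pt u+E,\\
E=-2\nabla\chi\cdot\nabla u-u\Delta\chi+P\nabla\chi-c\,\pt b+\Delta b .
\end{gather*}
By (B) and $W^{1,s_0}\subset L^s$,
\[
\|\pt b\|_s\lesssim\|\pt u\|_{s_0},\qquad \|b\|_{2,s}\lesssim\|u\|_{1,s}\lesssim\|u\|_{2,s_0},\qquad \|P\|_s\lesssim\|P\|_{1,s_0}.
\]
Thus $c\|\pt b\|+\|E\|\lesssim Y_{s_0}$, and \eqref{const} gives
\[
c\|\chi\pt u\|\le\tfrac12\check\rho\,\|\chi\pt u\|+CN^\kappa(\|f\|+Y_{s_0}).
\]
Since $c\ge\check\rho$, the first term on the right is absorbed. Summing over the partition proves \eqref{step}.

\emph{Step 3: existence.} The estimate just proved holds uniformly for the densities $(1-\lambda)\check\rho+\lambda\rho_0$, $0\le\lambda\le1$. At $\lambda=0$ the problem is solvable by (S), so the method of continuity solves it at $\lambda=1$. For $u_0\neq0$, subtract the solution $u_*$ given by (S) for the data $(0,u_0)$; this replaces $f$ by $f+(1-\rho_0)\pt u_*$. For $T<\infty$, extend $f$ by zero. Uniqueness on any interval follows by testing with $u$.

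\emph{Step 4: the exponent $3/2$.} We may assume $T<\infty$. Let $g\in C_c^\infty(\Omega\times(0,T))$. By the case $(\tau',3)$ with time reversed, there is a solution of
\[
-\rho_0\pt v-\Delta v+\nabla\pi=g,\qquad v(t)\in D(A_3),\qquad v(T)=0,
\]
with $\|\pt v\|\lesssim\|g\|$ in $L^{\tau'}_T(L^3)$. As $u(0)=v(T)=0$,
\[
\int_0^T\!\!\int_\Omega(g\cdot\pt u+f\cdot\pt v)
=-\int_0^T\!\!\int_\Omega(\Delta v\cdot\pt u+\Delta u\cdot\pt v)
=\int_0^T\frac d{dt}\int_\Omega\nabla u:\nabla v=0,
\]
the last two equalities being justified by mollifying in time. Taking the supremum over $g$ bounds $\pt u$ in $L^\tau_T(L^{3/2})$.
\end{proof}

We now solve \eqref{aux} with an exponential weight. For $0<T\le\infty$ write $\|g\|_{L^\tau_\omega(Y)}=\|e^{\omega t}g\|_{L^\tau_T(Y)}$. For pairs $(u,w)$ with $u(t)\in D(A_s)$ and $w(t)\in W^{3,s}_n$, put
\begin{align*}
\|(u,w)\|_{\tau,s}={}&\|u\|_{L^\infty_T(L^s)}+\|w\|_{L^\infty_T(W^{1,s})}+\|\pt u\|_{L^\tau_\omega(L^s)}\\
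&+\|\pt w\|_{L^\tau_\omega(W^{1,s})}+\|(u,\nabla w)\|_{L^\tau_\omega(W^{2,s})}.
\end{align*}
Fix $\omega_0\in(0,\lambda_1')$, depending only on $\Omega$, with $\omega_0\le1$.

\begin{Lemma}\label{L2}
There are $\omega\in(0,\omega_0/2]$ and $\Lambda\ge1$, with $\omega^{-1}+\Lambda\lesssim1$, such that the following holds for $\tau\in\{\sigma,\sigma_1,p\}$ and $0<T\le\infty$. If the right side below is finite, then \eqref{aux} has a unique solution with $(u,w)(0)=(u_0,0)$ and
\[
\|(u,w)\|_{\tau,q}+\|P\|_{L^\tau_\omega(W^{1,q})}\le\Lambda\big(\|u_0\|_{D_\tau}+\|F\|_{L^\tau_\omega(L^q)}+\|G\|_{L^\tau_\omega(W^{1,q})}\big).
\]
If $u_0=0$, this estimate also holds with $3/2$ in place of $q$.
\end{Lemma}

\begin{proof}
Let $s\in\{\frac32,q\}$. Applying (H) to $\cL^{1/2}w^\circ$ bounds $\pt w^\circ$ in $L^\tau_T(W^{1,s})$ and $w^\circ$ in $L^\tau_T(W^{3,s})$ in terms of $\|G\|_{L^\tau_T(W^{1,s})}$. Lemma \ref{L1} does the same for $u$ and $P$. Multiplying the unknowns by $e^{\omega t}$ adds the terms $\omega\rho_0e^{\omega t}u$ and $\omega e^{\omega t}w^\circ$ to the weighted right sides. For $T<\infty$ these are absorbed if $\omega=(CN^\kappa)^{-1}$, and we may then let $T\to\infty$. The mean of $w$ satisfies $\bar w'=\bar G$. Finally, the suprema in time are bounded by integrating the time derivatives, since H\"older's inequality gives
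\begin{equation}\label{Lone}
\|g\|_{L^1_T(Y)}\le C\omega^{-1}\|g\|_{L^\tau_\omega(Y)}\lesssim\|g\|_{L^\tau_\omega(Y)}. \qedhere
\end{equation}
\end{proof}

The nonlinear terms need only three inequalities. For $s\in\{\frac32,q\}$ define $m$ by $\frac1m=\frac1s-\frac1q$; thus $m=\infty$ when $s=q$. The inequalities of H\"older, Sobolev and Gagliardo--Nirenberg give
\begin{gather}
\|fg\|_{1,s}\le C\big(\|f\|_q\|g\|_{1,m}+\|f\|_{1,\infty}\|g\|_s\big),\qquad
\|fg\|_{1,s}\le C\|f\|_{1,q}\|g\|_{1,s},\label{prod}\\
\|g\|_{1,m}\le C\|g\|_s^{1-\theta}\|g\|_{2,s}^\theta .\label{GN}
\end{gather}
Put
\[
\eta=\min\{T,1\}^{(1-\theta)/(2p)}.
\]
By \eqref{GN} and H\"older's inequality in time, using the supremum norm when $T\le1$,
\begin{equation}\label{gain}
\|(u,\nabla w)\|_{L^\tau_\omega(W^{1,m})}\le C\eta\,\|(u,w)\|_{\tau,s}\qquad(\tau\le p).
\end{equation}

Let $h(t)=\bar d_0+e^{-t\cL}d_0^\circ$ be the heat flow of $d_0$, and put $J_\tau=\|\nabla h\|_{L^\tau_\omega(W^{1,\infty})}$. By (H),
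\begin{equation}\label{heat}
\|\nabla h\|_q+t\|\nabla h\|_{2,q}\le Ce^{-\omega_0t}\|\nabla d_0\|_q .
\end{equation}
Hence $\|\nabla h\|_{1,\infty}\le Ct^{-\theta}e^{-\omega_0t}\|\nabla d_0\|_q$ by \eqref{GN}. As $\frac1\sigma-\theta=\frac{1-\theta}2$, it follows that
\begin{equation}\label{J}
J_\sigma\le C\eta\,\|\nabla d_0\|_q .
\end{equation}
This is the reason for the choice of $\sigma$.

\begin{Lemma}\label{L3}
Let $u\in L^1_T(D(A_q))$ and $\ell:=\|u\|_{L^1_T(W^{1,\infty})}\le1$. Then \eqref{sys1} has a unique solution $\rho=\rho[u]\in L^\infty_T(W^{1,r})$ with $\rho(0)=\rho_0$. It is continuous in $(x,t)$, and continuous in $t$ with values in $W^{1,r}$ if $r<\infty$. Moreover,
\[
\check\rho\le\rho\le\hat\rho,\qquad \|\rho(t)\|_{1,r}\le C\|\rho_0\|_{1,r},\qquad \|\rho(t)-\rho_0\|_\infty\lesssim\ell^\beta .
\]
For two such fields, and $\frac1m=\frac23-\frac1q$,
\[
\|\rho[u_1]-\rho[u_2]\|_{L^\infty_T(L^m)}\lesssim\|u_1-u_2\|_{L^1_T(W^{1,m})}.
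\]
\end{Lemma}

\begin{proof}
The flow $X_t$ of $u$ is a volume-preserving $C^1$ diffeomorphism of $\overline\Omega$, continuous in $t$ with values in $C^1$. It satisfies $|X_t(x)-x|\le C\ell$ and $|\nabla X_t^{\pm1}|\le e^{C\ell}$. The solution is $\rho=\rho_0\circ X_t^{-1}$, and all claims but the last follow from the chain rule and the H\"older continuity of $\rho_0$. The difference $\tilde\rho=\rho[u_1]-\rho[u_2]$ solves
\[
\pt\tilde\rho+u_1\cdot\nabla\tilde\rho=-(u_1-u_2)\cdot\nabla\rho[u_2].
\]
Integrate along the flow of $u_1$, and use H\"older's inequality together with $W^{1,m}\subset L^k$, where $\frac1k=\frac1m-\frac1q>0$.
\end{proof}

\section{Local Existence}

The construction in this section allows $T=\infty$, and it will give the global solution as well.

\subsection{The iteration}
Let $R\ge0$ and $T\in(0,\infty]$ satisfy
\begin{equation}\label{RT}
R\ge2\Lambda\big(\|u_0\|_{D_\sigma}+\|\nabla d_0\|_q\big),\qquad |\bar d_0|\le1+R,\qquad
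\ve:=(1+R)(\eta R)^\beta\le\ve_0 .
\end{equation}
Here $\ve_0\in(0,1]$ will be chosen with $\ve_0^{-1}\lesssim1$. Note that $\eta R\le1$, and therefore $(1+R)\eta R\le\ve$. Let
\[
\cK=\{(u,w):\ (u,w)(0)=(u_0,0),\ \|(u,w)\|_{\sigma,q}\le R\},
\]
with the distance given by $\|\cdot\|_{\sigma,3/2}$. This space is complete, because the norm $\|\cdot\|_{\sigma,q}$ is lower semicontinuous under weak limits. It contains the solution $(u^0,0)$ of \eqref{aux} with $F=G=0$.

For $(u,w)\in\cK$ put $d=h+w$ and $z=(u,\nabla d)$. By \eqref{gain}--\eqref{J},
\begin{equation}\label{basic}
\|z\|_{L^\infty_T(L^q)}\le CR,\qquad \|d\|_{L^\infty_T(W^{1,q})}\le C(1+R),\qquad \|z\|_{L^\sigma_\omega(W^{1,\infty})}\le C\eta R .
\end{equation}
By \eqref{Lone}, $\|u\|_{L^1_T(W^{1,\infty})}\lesssim\eta R$. So Lemma \ref{L3} applies if $\ve_0$ is small, and $\rho=\rho[u]$ satisfies
\begin{equation}\label{close}
\|\rho-\rho_0\|_{L^\infty_T(L^\infty)}\lesssim\ve .
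\end{equation}
Define $\Phi(u,w)$ to be the solution of \eqref{aux} with initial value $(u_0,0)$ and right sides
\begin{align*}
F&=(\rho_0-\rho)\pt u-\rho u\cdot\nabla u-\nabla\cdot(\nabla d\odot\nabla d),\\
G&=-u\cdot\nabla d+|\nabla d|^2d .
\end{align*}

\begin{Proposition}\label{P}
There is $\ve_0$, with $\ve_0^{-1}\lesssim1$, such that $\Phi$ is a contraction of $\cK$ whenever \eqref{RT} holds.
\end{Proposition}

The proof occupies the next two subsections. It uses only $u_0\in D_\sigma$.

\subsection{Uniform estimates}
By \eqref{prod} with $s=q$, \eqref{basic} and \eqref{close}, at almost every time
\begin{equation}\label{point}
\|F\|_q+\|G\|_{1,q}\lesssim\ve\|\pt u\|_q+(1+R)R\,\|z\|_{1,\infty}.
\end{equation}
Hence, by \eqref{gain}, for $\tau\in\{\sigma,\sigma_1,p\}$,
\begin{equation}\label{tame}
\|F\|_{L^\tau_\omega(L^q)}+\|G\|_{L^\tau_\omega(W^{1,q})}\lesssim\ve\|(u,w)\|_{\tau,q}+(1+R)R\,J_\tau .
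\end{equation}
For $\tau=\sigma$ the right side is at most $C\ve R$, by \eqref{J}. Lemma \ref{L2} then gives
\[
\|\Phi(u,w)\|_{\sigma,q}\le\tfrac12R+CN^\kappa\ve R\le R
\]
if $\ve_0$ is small. Thus $\Phi$ maps $\cK$ into itself.

\subsection{Convergence of the iteration}
Take two elements of $\cK$, with indices $1$ and $2$, and mark differences by a tilde. Let $s=\frac32$, with the corresponding $m$, and let $\mathsf d=\|(\tilde u,\tilde w)\|_{\sigma,s}$. Since $\tilde d=\tilde w$, \eqref{gain}, \eqref{Lone} and Lemma \ref{L3} give
\[
\|\tilde z\|_{L^\infty_T(L^s)}+\|\tilde d\|_{L^\infty_T(W^{1,s})}\le C\mathsf d,\qquad
\|\tilde z\|_{L^\sigma_\omega(W^{1,m})}+\|\tilde\rho\|_{L^\infty_T(L^m)}\lesssim\eta\,\mathsf d .
\]
If $Q_i$ is a quadratic form in $z_i$ with constant coefficients, the same form for $i=1,2$, then \eqref{prod} and \eqref{basic} yield
\[
\|Q_i\|_{L^\sigma_\omega(W^{1,q})}\le C\eta R^2,\qquad \|Q_1-Q_2\|_{L^\sigma_\omega(W^{1,s})}\lesssim\eta R\,\mathsf d .
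\]
Recall that $u\cdot\nabla u=\nabla\cdot(u\otimes u)$, and write
\begin{align*}
\tilde F={}&(\rho_0-\rho_1)\pt\tilde u-\tilde\rho\,\big(\pt u_2+\nabla\cdot(u_2\otimes u_2)\big)
-\rho_1\nabla\cdot(u_1\otimes u_1-u_2\otimes u_2)\\
&-\nabla\cdot(\nabla d_1\odot\nabla d_1-\nabla d_2\odot\nabla d_2),\\
\tilde G={}&-(u_1\cdot\nabla d_1-u_2\cdot\nabla d_2)+(|\nabla d_1|^2-|\nabla d_2|^2)\,d_1+|\nabla d_2|^2\,\tilde d .
\end{align*}
We use \eqref{close} for the first term of $\tilde F$, H\"older's inequality $L^m\cdot L^q\subset L^s$ for the second, and the second inequality of \eqref{prod} for the last two terms of $\tilde G$. This gives
\[
\|\tilde F\|_{L^\sigma_\omega(L^s)}+\|\tilde G\|_{L^\sigma_\omega(W^{1,s})}\lesssim\big(\ve+(1+R)\eta R\big)\mathsf d\le2\ve\,\mathsf d .
\]
By the last assertion of Lemma \ref{L2}, $\Phi$ has Lipschitz constant at most $\frac12$ if $\ve_0$ is small. Proposition \ref{P} is proved.

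The iterates $(u^j,w^j)=\Phi^j(u^0,0)$ therefore converge to a fixed point $(u,w)$, and $(\rho[u],u,P,h+w)$ is a strong solution. For arbitrary data, \eqref{RT} is met by choosing first $R$ large and then $T=T_0$ small.

\subsection{Uniqueness and the length of the director}
For any strong solution, \eqref{prod} shows that $G\in L^\sigma_T(W^{1,q})$. By uniqueness for the heat equation, $w=d-h$ is the solution given by Lemma \ref{L2}, so $\|(u,w)\|_{\sigma,q}<\infty$. Given two strong solutions with the same data, choose $R$ larger than both of these norms, and so large that the first two conditions in \eqref{RT} hold. On a short interval the third holds too. There both solutions are fixed points of $\Phi$ in $\cK$, so they coincide. The argument can be restarted at any time up to which they agree, because $u\in C([0,T];D_\sigma)$ by (T) and $d\in C([0,T];W^{1,q})$. Hence they coincide on $[0,T]$.

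The function $\phi=|d|^2-1$ satisfies $\pt\phi+u\cdot\nabla\phi-\Delta\phi=2|\nabla d|^2\phi$ and $\partial_n\phi=0$. Therefore
\[
\frac d{dt}\|\phi\|_2^2\le4\|\nabla d\|_\infty^2\|\phi\|_2^2 .
\]
By \eqref{prod}, $|\nabla d|^2\in L^\sigma_T(W^{1,q})\subset L^1_T(L^\infty)$. Gr\"onwall's inequality shows that $|d_0|=1$ implies $|d|=1$.

\subsection{The class $M^{p,q,r}_T$}
Let $\tau\in\{\sigma_1,p\}$ and suppose that $J_\tau<\infty$. If $\ve_0$ is small, \eqref{tame} and Lemma \ref{L2} give
\[
\|(u^{j+1},w^{j+1})\|_{\tau,q}\le\tfrac12\|(u^j,w^j)\|_{\tau,q}+K(\|u_0\|_{D_p}+J_\tau),
\]
where $K$ depends on $N$ and on an upper bound for $R$. Also $\|(u^0,0)\|_{\tau,q}\le K\|u_0\|_{D_p}$. So the iterates and their limit satisfy
\begin{equation}\label{reg}
\|(u,w)\|_{\tau,q}\le K(\|u_0\|_{D_p}+J_\tau).
\end{equation}
By \eqref{tame} and Lemma \ref{L2}, the same bound holds for $P$ in $L^\tau_\omega(W^{1,q})$.

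If $d_0\in\cD$, then (H) and the semigroup description of the interpolation space $\cD$ give
\begin{equation}\label{hD}
J_p+\|\pt h\|_{L^p_\omega(W^{1,q})}+\|\nabla h\|_{L^p_\omega(W^{2,q})}\le C\|d_0^\circ\|_{\cD}.
\end{equation}
By \eqref{reg} with $\tau=p$, (T) and Lemma \ref{L3}, the solution belongs to $M^{p,q,r}_T$.

Conversely, suppose that a solution belongs to $M^{p,q,r}_T$. Then $z\in L^\infty_T(L^q)\cap L^p_T(W^{1,\infty})$ and $d\in L^\infty_T(W^{1,q})$, so $G\in L^p_T(W^{1,q})$ by \eqref{prod}. Hence $\pt d=\Delta d+G\in L^p_T(W^{1,q})$. Since also $d\in L^p_T(W^{3,q}_n)$, (T) gives $d_0\in\cD$. This proves the first part of Theorem \ref{T1}.

\section{Global Existence}

\subsection{The case of small data}
Take $T=\infty$, so that $\eta=1$, and let $R=2\Lambda(\|u_0\|_{D_\sigma}+\|\nabla d_0\|_q)$. Under \eqref{small} we have $R\le C\Lambda\nu N^{-\delta}$. Since $\Lambda+\ve_0^{-1}\lesssim1$, we can choose $\delta=\delta(q)$ and $\nu$ so that $R\le1$ and \eqref{RT} holds. Section 4 then provides the solution on $[0,\infty)$, with all the properties in part (1). The bound for $\rho$ comes from Lemma \ref{L3}.

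Since $\bar d'=\bar w'\in L^\sigma_\omega$, the mean of $d$ has a limit $d_\infty$. As $\pt w\in L^1(\R_+;W^{1,q})$ and $\nabla w\in L^\sigma(\R_+;L^q)$, in fact $d(t)\to d_\infty$ in $W^{1,q}$. For $\tau\in\{\sigma_1,p\}$,
\begin{equation}\label{mean}
|\bar d(t)-d_\infty|\le\int_t^\infty|\bar w'|\lesssim e^{-\omega t}\|(u,w)\|_{\tau,q}.
\end{equation}
If $d_0\in\cD$, then \eqref{reg}, \eqref{hD}, \eqref{mean} and Poincar\'e's inequality bound $u$, $P$, $d-d_\infty$ and the time derivatives in the required $L^p$ spaces on $\R_+$. The suprema in time are bounded by (T) on $\R_+$. This proves \eqref{bound}.

\subsection{Decay of the energy}
Let $\mathcal E=\|\sqrt\rho\,u\|_2^2+\|\nabla d\|_2^2$. This function is continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$. Test \eqref{sys2} with $u$ and \eqref{sys3} with $-\Delta d$, and use \eqref{sys1} and
\[
\nabla\cdot(\nabla d\odot\nabla d)=\tfrac12\nabla|\nabla d|^2+(\nabla d)^\top\Delta d .
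\]
The coupling terms cancel, and we obtain
\[
\tfrac12\mathcal E'+\|\nabla u\|_2^2+\|\Delta d\|_2^2=-\int_\Omega|\nabla d|^2d\cdot\Delta d
\le\|d\|_\infty\|\nabla d\|_3\|\nabla d\|_6\|\Delta d\|_2 .
\]
By \eqref{basic} and the Neumann estimate $\|\nabla d\|_6\le C\|\Delta d\|_2$, the right side is at most $CR\|\Delta d\|_2^2$. After decreasing $\nu$ we have $CR\le\frac12$. Since $\|\nabla u\|_2^2\ge(\lambda_1/\hat\rho)\|\sqrt\rho\,u\|_2^2$ and $\|\Delta d\|_2^2\ge\lambda_1'\|\nabla d\|_2^2$, it follows that $\mathcal E'\le-2\lambda_*\mathcal E$. This gives \eqref{decay} and completes the proof of Theorem \ref{T1}.

\section{Regularity Near the Initial Time}

In this section we prove Theorem \ref{T2}. In the local case $K$ may also depend on $R$.

\subsection{The director}
Interpolating the bounds for $e^{-t\cL}$ on $L^q$ and $W^{3,q}_n$ shows that $h\in C([0,\infty);\cB)$ and
\begin{equation}\label{hB}
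\|h^\circ\|_{\cB}+t^{3/(2p)}\|h^\circ\|_{3,q}\le Ce^{-\omega_0t}I .
\end{equation}
By \eqref{GN}, $J_{\sigma_1}\le CI$, because $3\theta\sigma_1/(2p)=\theta\sigma<1$. So \eqref{reg} holds with $\tau=\sigma_1$. As $2/\sigma_1<3/p$, (T) shows that $w$ is continuous with values in $B^{3-3/p}_{q,p}$, and
\begin{equation}\label{wB}
\sup_t e^{\omega t}\|w^\circ\|_{B^{3-3/p}_{q,p}}+\|w^\circ\|_{L^{\sigma_1}_\omega(W^{3,q})}\le KI .
\end{equation}
This bound holds for the iterates too. By \eqref{reg} and \eqref{hB}, the function $\|z\|_{2,q}^{1/2}$ has $L^p$ norm at most $KI^{1/2}$ in time. Since $\|z\|_{1,q}\le C\|z\|_q^{1/2}\|z\|_{2,q}^{1/2}$, we get $\|z\|_{L^p_T(W^{1,q})}\le KI$. Moreover $\|\pt d\|_q\le K\|z\|_{1,q}$ by \eqref{sys3} and \eqref{basic}. Together with \eqref{mean} in the global case, this proves the first assertion of (1) and its bound.

Let $\psi(t)=\min\{t,1\}$ and $(U,W)=\Phi(u,w)$. Then $\psi(U,W)$ solves \eqref{aux} with zero initial value and right sides $\psi F+\psi'\rho_0U$ and $\psi G+\psi'W$. The terms containing $\psi'$ are bounded on $\cK$, and $\psi\nabla h\in L^p_\omega(W^{1,\infty})$. Multiplying \eqref{point} by $\psi$, we obtain as before
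\[
\|\psi\,\Phi(u,w)\|_{p,q}\le\tfrac12\|\psi(u,w)\|_{p,q}+K .
\]
Hence $\|\psi(u,w)\|_{p,q}<\infty$ for the solution. As $h$ is smooth for $t>0$, the second assertion of (1) follows from (T) and \eqref{stat}.

\subsection{The velocity when $\frac4p+\frac3q\le3$}
Put $f=\nabla\cdot(\nabla d\odot\nabla d)$. The other two terms of $F$ are $\lesssim\ve\|(u,0)\|_{p,q}$ in $L^p_\omega(L^q)$. By the argument that gave \eqref{reg}, applied to the velocity alone, it suffices to prove $\|f\|_{L^p_\omega(L^q)}\le KI^2$ along the iteration.

The condition on $p$ and $q$ allows us to choose $k_1,k_2>0$ with
\[
k_1+k_2=\tfrac23,\qquad k_1\ge1-\tfrac{2p}3+\tfrac pq,\qquad k_2\ge1-\tfrac p3 .
\]
Since $B^{1+3/q}_{q,1}\subset W^{1,\infty}$ and $B^2_{q,1}\subset W^{2,q}$, interpolation gives
\[
\|g\|_{1,\infty}\le C\|g\|_{B^{3-3/p}_{q,p}}^{1-k_1}\|g\|_{3,q}^{k_1},\qquad
\|g\|_{2,q}\le C\|g\|_{B^{3-3/p}_{q,p}}^{1-k_2}\|g\|_{3,q}^{k_2}.
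\]
Expand the right side of
\[
\|f\|_q\le C\big(\|h^\circ\|_{1,\infty}+\|w^\circ\|_{1,\infty}\big)\big(\|h^\circ\|_{2,q}+\|w^\circ\|_{2,q}\big).
\]
The three products that contain $w$ have the required bound by \eqref{hB}, \eqref{wB} and H\"older's inequality, because $1/\sigma_1<3/(2p)$. The fourth decays like $e^{-2\omega_0t}I^2$ for $t\ge1$. For $t\le1$ it is at most
\[
CI\,t^{3k_2/(2p)-1/p}\|\cL e^{-t\cL}d_0^\circ\|_q .
\]
The $L^p(0,1)$ norm of this function is at most $CI$ times the norm of $d_0^\circ$ in $(L^q,D(\cL))_{1-3k_2/(2p),p}$. The latter is at most $CI$ by reiteration, since $2-3k_2/p\le3-3/p$.

\subsection{A counterexample when $\frac4p+\frac3q>3$}
Assume $0\in\Omega$, and choose $a$ with
\[
3-\tfrac3p-\tfrac3q<a<\min\Big\{\tfrac12\big(3-\tfrac2p-\tfrac3q\big),\ 3-\tfrac2{\sigma_1}-\tfrac3q\Big\};
\]
then $0<a<1$. Use \eqref{example} with $\varphi=\chi|x|^a$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $0$. The lower bound on $a$ gives $\varphi\in B^{3-3/p}_{q,p}$ \cite[2.3.1]{RS}. Put
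\[
d_\lambda(x,t)=\lambda^{-a}\big(d(\lambda x,\lambda^2t)-d_0(0)\big),
\]
and let $\lambda\to0$. By \eqref{reg}, $\|\nabla w(t)\|_q\le KIt^{1-1/\sigma_1}$, so the contribution of $w$ to $\nabla d_\lambda$ tends to zero in $L^q_{\rm loc}$. Extend $d_0$ as a constant outside $\Omega$. Its heat flow in $\R^3$ differs from $h$ by a function that is smooth near $(0,0)$, since the difference, extended by zero to $t<0$, solves the heat equation in $\Omega\times\R$. Therefore
\[
\nabla d_\lambda\to\nabla(\epsilon V,0,0)\quad\text{in }L^q_{\rm loc}(\R^3\times(0,\infty)),\qquad V=e^{t\Delta}|x|^a .
\]

If \eqref{Mu} held, then \eqref{sys2} would give $f\in L^p_T(L^q)$. The norm of $\nabla\cdot(\nabla d_\lambda\odot\nabla d_\lambda)$ in $L^p(L^q)$ would then be $O(\lambda^{3-2a-2/p-3/q})$, which tends to zero. Hence $\nabla\cdot(\nabla V\otimes\nabla V)=0$. For a radial function this says that $|x|^2|\nabla V|^2$ does not depend on $x$. It vanishes at $x=0$, so $V(\cdot,t)$ is constant. But $V(\cdot,t)$ is unbounded. This contradiction completes the proof of Theorem \ref{T2}.

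\end{document}
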